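\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}
\usepackage[numbers, sort&compress]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\mc}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\pub}{\operatorname{pub}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Matrix completion is hard even when recovery is possible]{Low rank matrix completion is hard even when recovery is possible}
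\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For dense patterns of revealed entries, Chatterjee gave a simple criterion for stable recovery of low rank matrices, and a convex program that succeeds whenever the criterion holds. He asked what happens for sparse patterns and for exact observations. We show that in both settings there is neither an efficient criterion nor an efficient universal algorithm, unless $\mathrm{NP}=\mathrm{RP}$. For any $C$ and $\ve$ there is a constant $r$ for which it is hard to estimate a bounded matrix of rank $r$ noticeably better than by guessing zero, even if the pattern determines every bounded matrix of rank $Cr$ to within $\ve$. It is also hard to tell such patterns from patterns on which recovery fails badly. Both results come from a single theorem, which encodes the inversion of any injective function as a well-posed matrix completion problem.
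\end{abstract}

\maketitle

\section{Introduction}
There are two things that one wants to know about a partially revealed low rank matrix. The first is whether the revealed entries determine the rest. The second is whether the rest can be computed. When the revealed entries are chosen at random, the two questions have essentially the same answer, because nuclear norm minimization~\cite{cr09} needs no more entries, in order of magnitude, than any other method~\cite{hariri26, yan26}.

\citet{chatterjee20} found a similar phenomenon with no randomness at all. He characterized the sequences of dense patterns that admit stable recovery of bounded low rank matrices, and proved that one convex program achieves recovery for all of them. His first two open problems ask for a version of this theory for exact observations, and for a non-asymptotic version that covers sparse patterns. One would hope that here, too, the good patterns can be recognized, and that some efficient algorithm works on all of them. The purpose of this paper is to prove that both hopes are false, under standard assumptions of complexity theory.

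It has long been known that finding a low rank matrix with prescribed entries is NP-hard. To see why this does not settle the matter, consider the standard example~\cite{peeters96, hmrw14}. Given a graph on $n$ vertices, reveal ones on the diagonal and zeros on the edges. A $3$-coloring gives a completion of rank three. But if we cut the largest color class into halves, we get a rectangle with sides of length about $n/6$ or more in which nothing is revealed. Such a pattern does not determine even the matrices of rank one. So the example concerns a problem that was ill-posed to begin with.

One may try to repair the example by revealing further entries, spread out evenly. This runs into two obstacles. A reduction does not know the solution, and so it does not know the values of the new entries. Also, if the new entries form a good expander, then convex programming recovers the matrix~\cite{hss14}. We need entries whose values can be computed without the solution, which pin down every low rank matrix, and which are nevertheless useless to an efficient algorithm.

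Such entries exist. The main theorem (Theorem~\ref{mainthm}) converts any Boolean circuit $F$ into a pattern $P$, and each input $w$ into a bounded matrix $A_w$ of constant rank. The revealed entries of $A_w$ can be computed from $F(w)$, while any nontrivial estimate of $A_w$ gives away $w$. If $F$ is injective, then $P$ approximately determines {\it all} bounded matrices of that rank, and even of a much larger rank. Thus, well-posed matrix completion is as hard as inverting an arbitrary injective function, and deciding whether a pattern is good is as hard as deciding whether a function is injective.

Sections~\ref{notsec} and~\ref{defsec} contain notations and definitions, and Section~\ref{resultsec} contains the results. Earlier work is discussed in Section~\ref{litsec}, and some questions are raised in Section~\ref{opensec}. The proofs occupy the rest of the paper.

\section{Notations}\label{notsec}
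For a real matrix $A$, let $\|A\|_\infty$ be the largest absolute value of an entry and let $\|A\|_F$ be the Frobenius norm. The entrywise product of $A$ and $B$ is written $A\circ B$. We denote by $\mm_K$ the class of real matrices with $\rank(A)\le K$ and $\|A\|_\infty\le 1$.

We will often view an $m\times n$ matrix as a function on a product of two finite sets, each with the uniform probability measure. Accordingly,
\[
\langle A,B\rangle := \ee(A\circ B), \qquad \|A\|_{\bar{F}} := \langle A,A\rangle^{1/2}, \qquad \|A\|_{\bar{1}} := \ee|A|,
\]
and $\|A\|_{\bar{op}}$ is the largest singular value divided by $\sqrt{mn}$. These norms are multiplicative under tensor products. By the singular value decomposition,
\begin{equation}\label{duality}
|\langle A,B\rangle| \le \sqrt{\rank(A)}\,\|A\|_{\bar{F}}\,\|B\|_{\bar{op}}.
\end{equation}

Every finite subset of a $d$-dimensional real vector space has a subset of size at most $d$, of which all its members are linear combinations with coefficients in $[-1,1]$. (Choose a basis of the span with maximal volume, and use Cramer's rule.) We call such a subset a {\it spanner}. Taking a spanner of the rows, we see that any $H\in\mm_K$ can be written as
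\begin{equation}\label{factor}
H(x,y) = f_x\cdot g_y, \qquad f_x,g_y\in[-1,1]^K.
\end{equation}

A {\it pattern} is a matrix $P$ of zeros and ones. We identify it with the set of positions of its ones, and write $|P|$ for their number. The {\it density} of a subset of a finite set is its relative size.

\section{Definitions}\label{defsec}
A pattern with even one missing entry cannot determine all matrices of rank one exactly. Therefore, as in~\cite{chatterjee20}, we ask that it should determine them up to a small average error.
\begin{defn}\label{stabledef}
A pattern $P$ is \emph{$(K,\ve,\delta)$-stable} if for all $A,B\in\mm_K$ with the dimensions of $P$,
\[
\|(A-B)\circ P\|_F^2\le \delta^2|P| \quad\text{implies}\quad \|A-B\|_{\bar{F}}\le\ve.
\]
It is \emph{$(K,\ve)$-determining} if this holds with $\delta=0$.
\end{defn}
This is a non-asymptotic form of \cite[Definition 1]{chatterjee20}. We average the discrepancy over the revealed entries rather than over all entries. For dense patterns this changes $\delta$ by a constant factor, and for sparse patterns it keeps the definition meaningful. The case $\delta=0$ is the case of exact observations. Any pattern that contains a $(K,\ve,\delta)$-stable pattern is $(K,\ve)$-determining.

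Our lower bound applies to a very weak notion of success.
\begin{defn}
A matrix $B$ is an \emph{$\ve$-nontrivial estimate} of $A$ if
\[
\|B-A\|_{\bar{F}}^2\le \|A\|_{\bar{F}}^2-\ve.
\]
\end{defn}
In other words, $B$ only has to improve on the zero matrix by $\ve$. It may have any rank, and it need not fit the revealed entries.

\section{Results}\label{resultsec}
Throughout this section, fix an integer $C\ge1$ and a number $\ve\in(0,1/100)$. The integer $r$ is any constant that is sufficiently large in terms of $C$ and $\ve$. The positive constants $D$ and $\delta$ are supplied by Theorem~\ref{mainthm} below, and depend only on $C$, $\ve$ and $r$. All patterns are $n\times n$, and $n$ is the quantity that grows. The first result says that no efficient algorithm succeeds whenever success is possible.
\begin{thm}\label{algthm}
Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial time algorithm solves the following problem with probability at least $1/2$. The input consists of a $(Cr,\ve,\delta)$-stable pattern $P$ with $|P|\le Dn$, and the matrix $A\circ P$, where $A\in\mm_r$ has entries in $\frac18\zz$ and $\|A\|_{\bar{F}}\ge 1/8$. The required output is an $\ve$-nontrivial estimate of $A$.

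The same is true if $P$ is instead $(Cr,\ve)$-determining and $|P|\ge n^2/3$.
\end{thm}
Note that exhaustive search solves these problems with error at most $\ve$. So the gap is between almost perfect recovery with unlimited time, and almost no recovery in polynomial time. The hard matrices in our proof are also incoherent, with coherence parameter at most $2$.

The second result says that the good patterns cannot be recognized efficiently, even roughly.
\begin{thm}\label{critthm}
Given a pattern $P$ with $|P|\le Dn$, it is NP-hard to distinguish between the following cases:
\begin{enumerate}
\item[(i)] there are $A,B\in\mm_r$ with $A\circ P=B\circ P$ and $\|A-B\|_{\bar{F}}\ge1/8$;
\item[(ii)] $P$ is $(Cr,\ve,\delta)$-stable.
\end{enumerate}
The same is true for patterns with $|P|\ge n^2/3$, with `$(Cr,\ve)$-determining' in \textup{(ii)}.
\end{thm}
The reduction is deterministic, and case (ii) corresponds to unsatisfiable formulas. So unless $\mathrm{NP}=\mathrm{coNP}$, there is not even a criterion for recoverability that has short certificates.

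Both theorems are consequences of the following one, which is the main result of the paper. A circuit means a Boolean circuit with any number of output bits.
\begin{thm}\label{mainthm}
There is $r_0=r_0(C,\ve)$ such that for each $r\ge r_0$ there are $D,\delta>0$ and a deterministic polynomial time algorithm with the following properties. Given a circuit $F$, the algorithm produces patterns $P\subseteq Q$ with $|P|\le Dn$ and $|Q|\ge n^2/3$. To each input $w$ of $F$ there corresponds a matrix $A_w\in\mm_r$ with entries in $\frac18\zz$, and:
\begin{enumerate}
\item[(a)] If $F$ is injective, then $P$ is $(Cr,\ve,\delta)$-stable.
\item[(b)] The matrix $A_w\circ Q$ can be computed from $F$ and $F(w)$ in deterministic polynomial time.
\item[(c)] From $F$ and any $\ve$-nontrivial estimate of $A_w$ with rational entries, one can compute in polynomial time a list that contains $w$.
\item[(d)] $\|A_w\|_{\bar{F}}\ge1/8$ and $\|A_w-A_{w'}\|_{\bar{F}}\ge1/8$ for all $w\ne w'$.
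\end{enumerate}
\end{thm}
Since the pattern depends on $F$ but not on $w$, we also get hardness on average for a fixed, explicit sequence of patterns.
\begin{cor}\label{owfcor}
Suppose that injective one-way functions exist. Then there are $(Cr,\ve,\delta)$-stable patterns $P_1,P_2,\ldots$, with $P_m$ computable in time polynomial in $m$, and random matrices $A_m\in\mm_r$ with $\|A_m\|_{\bar{F}}\ge1/8$, such that every randomized polynomial time algorithm, given $P_m$ and $A_m\circ P_m$, finds an $\ve$-nontrivial estimate of $A_m$ with probability $m^{-\omega(1)}$.
\end{cor}

The reader may wonder how this fits with the positive result of~\cite{chatterjee20}. The proof there shows that for a dense sequence admitting stable recovery, the tolerance $\delta$ can be chosen independently of the rank. This feature, by itself, makes the problem convex at any level of sparsity, as the following simple observation shows. Let $\|A\|_{\max}$ be the minimum of $\max_x|f_x|\,\max_y|g_y|$ over all factorizations $A(x,y)=f_x\cdot g_y$, where $|\cdot|$ is the Euclidean norm. This is a norm, computable by semidefinite programming, and $\|A\|_{\max}\le\sqrt r$ for $A\in\mm_r$ \cite{lmss07}.
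\begin{prop}\label{easyprop}
In this statement, $r$, $\ve$ and $\delta>0$ are arbitrary. Let $P$ be a nonempty $(K,\ve,\delta)$-stable pattern with $K\ge 2^{\lceil 5r/\delta^2\rceil}$, and let $A\in\mm_r$. If $B$ agrees with $A$ on $P$, $\|B\|_\infty\le1$ and $\|B\|_{\max}\le\sqrt r$, then $\|B-A\|_{\bar{F}}\le 2\ve+2\delta$.
\end{prop}
The construction for Theorem~\ref{mainthm} is given in Section~\ref{conssec} and analyzed in Sections~\ref{quantproof} and~\ref{mainproof}. Its consequences are derived in Section~\ref{corproof}, and Proposition~\ref{easyprop} is proved in Section~\ref{easyproof}.

\section{Some related literature}\label{litsec}
\citet{peeters96} proved that it is NP-hard to decide whether a partial matrix has a completion of rank three. \citet{hmrw14} showed, assuming conjectures on graph coloring, that it is hard to find a bounded completion of any constant rank when one of small rank exists. \citet{ch25} obtained NP-hardness with an exponential gap between the two ranks, and the recent work of \citet{fmw26} gives NP-hardness for rank three versus any constant rank. These are the closest earlier results. They concern finding {\it some} low rank matrix that fits the data. They do not promise that the data determine the matrix, and they need a restriction on the rank of the output. Theorem~\ref{algthm} makes that promise, for all bounded low rank matrices at once, and needs no such restriction.

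Efficient algorithms are known for patterns with a spectral gap~\cite{hss14, bj14}. Completability of generic matrices is studied in~\cite{sc10, ktt15, pbn16}. In contrast with Theorem~\ref{critthm}, generic completability up to finitely many choices can be tested in randomized polynomial time~\cite{sc10, ktt15}. The distinction between patterns that are completable in theory and those that are completable efficiently is discussed by \citet{cosse26}. In compressed sensing, the hardness of checking recovery conditions was shown by \citet{tp14}.

The proof borrows several ideas. We use probabilistically checkable proofs of proximity~\cite{bghsv06, dr06, dinur07}, and a density theorem for semi-algebraic graphs~\cite{apprs05, fps16}. Attaching one object to each possible local assignment is the idea of the long code~\cite{bgs98}. Vectors given by signs along the lines of a finite plane appear in the construction of mutually unbiased bases by \citet{wb05}. The use of list decoding in part (c) goes back to \citet{gl89}. The new part is the way in which these are combined to control every low rank matrix that is small on the pattern (Section~\ref{quantproof}).

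\section{Open problems}\label{opensec}
Our constants are very large, and several questions remain.
\begin{enumerate}
\item In Theorem~\ref{algthm}, the rank depends on $C$ and $\ve$. Is there a single rank that works for all $C$ and $\ve$? Our results do not exclude an algorithm that succeeds for each fixed rank when the pattern is determining for a vastly larger rank and a vastly smaller error. A first step would be to replace $Cr$ by $r^C$.
\item How small can $r$ be, and how large can $\delta$ be? There is a wide gap between Theorem~\ref{algthm} and Proposition~\ref{easyprop}.
\item Definition~\ref{stabledef} concerns bounded matrices. Does Theorem~\ref{algthm} hold for patterns that determine most entries of every matrix of rank $Cr$, bounded or not?
\end{enumerate}

\section{The construction}\label{conssec}
The construction depends on $F$, on $\ve$, and on three constants to be chosen later: positive integers $k$ and $N$, and an odd prime $q$. We first turn $F$ into a formula, and then turn the formula into a pattern.

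Let $m$ be the larger of the input and output lengths of $F$, and let $\gamma=\ve/4$. Let $\kk$ be the smallest field of characteristic two with more than $16m/\gamma^4$ elements. For a string $w$ of at most $m$ bits, let $\phi_w$ be the polynomial whose coefficients are these bits, and define $h_w:\kk^2\to\{\pm1\}$ by $h_w(a,b)=(-1)^{\tr(b\phi_w(a))}$, where $\tr$ is the trace to $\ff_2$. This is a standard concatenated code.
\begin{lmm}\label{codelmm}
If $w\neq w'$ have equal length, then $0\le\ee(h_wh_{w'})\le1/2$. Given $g:\kk^2\to[-1,1]$, one can compute in polynomial time a list containing every $w$ with $\ee(gh_w)\ge\gamma$.
\end{lmm}
\begin{proof}
The first expectation is the fraction of $a$ with $\phi_w(a)=\phi_{w'}(a)$, which is at most $m/|\kk|$. Next, put $\hat g(a,y)=\ee_b\, g(a,b)(-1)^{\tr(by)}$. By Parseval's identity, there are at most $4|\kk|/\gamma^2$ points $(a,y)$ with $\hat g(a,y)\ge\gamma/2$. If $\ee(gh_w)\ge\gamma$, at least $\gamma|\kk|/2$ of them lie on the graph of $\phi_w$. Given $t$ points, the algorithm of \citet{gs99} lists all polynomials of degree less than $m$ that pass through more than $\sqrt{mt}$ of them. The choice of $\kk$ ensures that $\phi_w$ is listed.
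\end{proof}

We use the following theorem of Dinur~\cite[Section 9]{dinur07}, with the constraints written as clauses and truth values written as $\pm1$. {\it There are a constant $\rho>0$ and a polynomial time algorithm which, given a circuit accepting a nonempty set $\mathcal S$, produces a list of clauses of three literals in the input variables and some auxiliary variables, with two properties. Every member of $\mathcal S$ extends to an assignment satisfying all clauses. If an assignment violates at most a fraction $\lambda$ of the clauses, then its input part is within relative Hamming distance $\lambda/\rho$ of $\mathcal S$.}

Apply this to the set $\mathcal S$ of all pairs $(h_w,h_{F(w)})$, which can be recognized in polynomial time by Lemma~\ref{codelmm}. We call the variables in the first half of the input {\it secret} and those in the second half {\it public}. For each $w$, fix a satisfying assignment $\sigma_w$ that extends $(h_w,h_{F(w)})$.

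A {\it context} $U$ is a sequence consisting of one secret variable, $k$ public variables and $k$ clauses, with repetitions allowed. Writing out the clauses, we get a list of literals $U_0,\ldots,U_{4k}$, where a literal is a variable or its negative. A {\it label} is a string $\alpha=(\alpha_0,\ldots,\alpha_{4k})$ of truth values in which each of the last $k$ triples contains a true value. Let $\Sigma$ be the set of labels, and let $\pub(\alpha)=(\alpha_1,\ldots,\alpha_k)$. The values of the literals of $U$ under $\sigma_w$ form a label, which we denote by $\sigma_w(U)$.

We say that $(U,\alpha)$ and $(V,\beta)$ {\it conflict} if they give opposite values to some variable, that is, if $\alpha_iU_i=-\beta_jV_j$ as literals for some $i$ and $j$. We say that two pairs of labels $(\alpha,\beta)$ and $(\alpha',\beta')$ are {\it twins} if
\[
\pub(\alpha)=\pub(\alpha'),\qquad \pub(\beta)=\pub(\beta'),\qquad \alpha_0\beta_0\ne\alpha_0'\beta_0'.
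\]

We now come to the geometric part. Let $\Pi=\ff_q^2$. A {\it row line} is a line in $\Pi$ with slope in $\{1,\ldots,(q-1)/2\}$, and a {\it column line} is a line whose slope is the negative of one of these. Each row line meets each column line in exactly one point. A random line of either kind contains a given point with probability $1/q$.

Let $G$ be the group $\{\pm1\}\times\zz_3\times\zz_N$, written additively. The three components of an element are its {\it sign}, {\it color} and {\it index}. Let $\Sigma_*=\Sigma\cup\{*\}$, where $*$ is a new symbol. A {\it row layer} $X=(\ell,\mu)$ consists of a row line $\ell_\alpha$ for each $\alpha\in\Sigma_*$ and a {\it marking} $\mu:\Pi\to G$. A {\it column layer} $Y=(\ell',\mu')$ is defined in the same way with column lines.

Given $X$, $Y$ and $e=(\alpha,\beta)\in\Sigma_*^2$, let $p_e$ be the point where $\ell_\alpha$ meets $\ell'_\beta$, and let
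\[
g_e:=\mu'(p_e)-\mu(p_e).
\]
Thus the sign of $g_e$ is the product of the two signs at $p_e$. Let $z_*$ be the sign of $g_{(*,*)}$ if its color is $0$, and let $z_*=0$ otherwise. For $e\in\Sigma^2$, let $z_e$ be the sign of $g_e$ if both its color and its index are $0$, and let $z_e=0$ otherwise. For uniformly random layers these variables are symmetric, and
\begin{equation}\label{zprob}
\pp(z_*\ne0)=\frac13,\qquad \pp(z_e\ne0)=\frac1{3N}.
\end{equation}
The {\it table} of the pair $(X,Y)$ is the function
\[
(\alpha,\beta)\mapsto \alpha_0\beta_0z_*+z_{(\alpha,\beta)}
\]
on $\Sigma^2$. A function on $\Sigma^2$ will be called {\it public} if it depends only on $\pub(\alpha)$ and $\pub(\beta)$.

A row of our matrices is a tuple $x=(U,X_1,\ldots,X_4)$ of a context and four row layers. A column is a tuple $y=(V,Y_1,\ldots,Y_4)$ of a context and four column layers. The number $n$ of rows equals the number of columns, and is polynomial in the size of $F$. The table $\xi_{xy}$ of the entry $(x,y)$ is the sum of the tables of the four pairs $(X_s,Y_s)$. Define
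\begin{equation}\label{awdef}
A_w(x,y):=\frac18\,\xi_{xy}(\sigma_w(U),\sigma_w(V)).
\end{equation}
Finally, let $Q$ be the set of entries $(x,y)$ for which one of the following holds:
\begin{enumerate}
\item[(Q1)] $\xi_{xy}$ is public;
\item[(Q2)] $\xi_{xy}=\pm1_{\{(\alpha,\beta)\}}$, where $(U,\alpha)$ and $(V,\beta)$ conflict.
\end{enumerate}
The pattern $P$ will be obtained by thinning $Q$ in Section~\ref{mainproof}.

\section{Towards the proof of Theorem \ref{mainthm}}\label{quantproof}
In this section we show that if $F$ is injective, then a bounded matrix $H$ of rank $O(Nq^2)$ that is small on $Q$ is small on average. The plan is as follows. We will find order $Nq^2$ submatrices of $H$ that form a nearly block diagonal matrix, so that a typical one has rank bounded independently of $k$. Matrices of such small rank are controlled by Lemma~\ref{outerlmm}. The submatrices cover only very special entries, and Lemma~\ref{paralmm} carries the information from them to typical entries.

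We need the following case of \cite[Theorem 1.1]{fps16}. {\it For all $d$ and $\eta>0$ there is $\kappa>0$ with the following property. Let $(a_i)_{i\in I}$ and $(b_j)_{j\in J}$ be finite families in $\rr^d$, and let $t\ge0$. If $|a_i\cdot b_j|>t$ for at least a fraction $\eta$ of the pairs, then this holds throughout a product $S\times T$, where $S\subseteq I$ and $T\subseteq J$ have density at least $\kappa$.} (Repeated points can be separated by increasing $t$ slightly and then perturbing them.)

\begin{lmm}\label{outerlmm}
For any integer $L\ge1$ and any $\eta>0$ there is $k=k(L,\eta)$ such that the following holds whenever $F$ is injective. Let $H$ be a matrix with $\rank(H)\le L$ and $\|H\|_\infty\le2$, each of whose rows and columns is tagged by a context and a label. Let $t>0$, and suppose that $|H(x,y)|\le t$ whenever the tags of $x$ and $y$ conflict. Call $(\alpha,\beta)$ \emph{active} for $(U,V)$ if
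\[
|H(x,y)|>L^2\sqrt{2t}
\]
for some $x$ with tag $(U,\alpha)$ and some $y$ with tag $(V,\beta)$. Then at most a fraction $\eta$ of all pairs $(U,V)$ have active twins.
\end{lmm}
\begin{proof}
Suppose not. Transposing if necessary, we may assume that at least a fraction $\eta/2$ of the pairs $(U,V)$ have active twins with $\alpha_0\ne\alpha_0'$. Write $H(x,y)=f_x\cdot g_y$ with vectors in $\rr^L$. Let $\mathcal A_U$ be the set of all $f_x\otimes f_{x'}$, where $x$ and $x'$ have tags $(U,\alpha)$ and $(U,\alpha')$ with
\begin{equation}\label{twinrow}
\pub(\alpha)=\pub(\alpha')\quad\text{and}\quad\alpha_0\ne\alpha'_0.
\end{equation}
Let $\mathcal B_V$ be the set of all $g_y\otimes g_{y'}$, where $y$ and $y'$ both have context $V$. Choose a spanner of each of these sets, and pad it with zeros to a list of length $L^2$.

For each of the above pairs $(U,V)$, some inner product between $\mathcal A_U$ and $\mathcal B_V$ exceeds $2tL^4$ in absolute value. So some inner product between the two lists exceeds $2t$ in absolute value. The same two positions in the lists work for at least a fraction $\eta/(2L^4)$ of all $(U,V)$. By the theorem quoted above, they work throughout $S\times T$, where $S$ and $T$ are sets of contexts of density at least $\kappa=\kappa(L,\eta)$.

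In this way each $U\in S$ gets two rows $x,x'$, whose labels $\alpha^U,\alpha'^U$ satisfy \eqref{twinrow}, and each $V\in T$ gets two columns $y,y'$, with labels $\beta^V,\beta'^V$, such that $|H(x,y)H(x',y')|>2t$ throughout $S\times T$. Both factors exceed $t$ in absolute value. Hence $(U,\alpha^U)$ never conflicts with $(V,\beta^V)$, and the same holds for the primed labels.

Call a variable {\it shared} if it occurs both in a member of $S$ and in a member of $T$. By the absence of conflicts, all the unprimed labels give the same value to a shared variable. This defines an assignment $\sigma$ on the shared variables. Similarly, the primed labels define $\sigma'$. Extend $\sigma$ and $\sigma'$ by giving them opposite values on all other variables. By \eqref{twinrow}, they differ at $U_0$ for every $U\in S$, whether $U_0$ is shared or not. So they differ on at least a fraction $\kappa$ of the secret variables.

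Let $\lambda=k^{-1}\log(1/\kappa)$. The clauses that occur in members of $S$ have density at least $\kappa^{1/k}\ge1-\lambda$, and likewise for $T$. A clause that occurs on both sides is satisfied by $\sigma$ and by $\sigma'$. So each of these assignments violates at most a fraction $2\lambda$ of the clauses. The same count for positions $1,\ldots,k$, together with \eqref{twinrow}, shows that $\sigma$ and $\sigma'$ differ on at most a fraction $2\lambda$ of the public variables.

By Dinur's theorem there is $w$ such that the secret and public parts of $\sigma$ are within distance $4\lambda/\rho$ of $h_w$ and $h_{F(w)}$. Similarly there is $w'$ for $\sigma'$. Choose $k$ so large that
\[
8\lambda/\rho+2\lambda<\min\{\kappa,1/4\}.
\]
Then $h_{F(w)}$ and $h_{F(w')}$ are at distance less than $1/4$, so $F(w)=F(w')$ by Lemma~\ref{codelmm}. Therefore $w=w'$. But then the secret parts of $\sigma$ and $\sigma'$ are at distance at most $8\lambda/\rho<\kappa$, which is a contradiction.
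\end{proof}

In the next two lemmas, $k$ and $N$ are fixed and $q\to\infty$. The terms $O(\cdot)$ and $o(1)$ may depend on $k$, $N$ and the constant $C_1$ below, but on nothing else.

Say that a pair of layers is in {\it general position} if the points $p_e$, $e\in\Sigma_*^2$, are distinct. This has probability $1-O(1/q)$. A {\it site} is a triple in $\Pi\times\zz_3\times\zz_N$. The {\it site of $e$} consists of $p_e$ and the color and index of $\mu(p_e)$. Conditionally on general position, the vector $g=(g_e)_{e\in\Sigma_*^2}$ is uniform, the site of any given $e$ is uniform (by translation invariance), and the two are independent.

An {\it admissible law} is the uniform law on pairs of layers, conditioned on an event of the form
\begin{equation}\label{admissible}
\{\text{general position}\}\cap\{g\in\Delta\}\cap\{\text{the site of $e_0$ is in $\Gamma$}\}.
\end{equation}
Here $e_0\in\Sigma_*^2$, the set $\Gamma$ has density at least $1/4$, and $\Delta$ is a nonempty set of vectors that all give the same table. We denote this table by $\xi(\nu)$, where $\nu$ is the law. We identify $\nu$ with its density with respect to the uniform law, which is a matrix indexed by $X$ and $Y$.

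\begin{lmm}\label{flatlmm}
Every admissible law can be written as $\nu=1+R+E$, where $\|R\|_{\bar{op}}=O(q^{-1})$ and $\|E\|_{\bar1}=O(q^{-1/2})$.
\end{lmm}
\begin{proof}
The probability of \eqref{admissible} is bounded away from zero. Let $\omega$ be the indicator of general position. Expanding the other two indicators in characters of $G$, we see that $\nu$ is a linear combination, with $O(1)$ terms and $O(1)$ coefficients, of matrices $\omega T$, where
\[
T=a(p_{e_0})\,\chi(\mu(p_{e_0}))\prod_{e}\chi_e(g_e),
\]
$|a|\le1$, and $\chi$ and the $\chi_e$ are characters. We may work over the complex numbers and take real parts at the end.

First suppose that $\chi_{e_1}$ is nontrivial for some $e_1\ne e_0$. Fix lines $\ell,\ell'$ in general position. Then $T=a(p_{e_0})\varphi(\mu)\varphi'(\mu')$, where $\varphi=\varphi_{\ell,\ell'}$ and $\varphi'=\varphi'_{\ell,\ell'}$ are characters of $G^\Pi$. Each has a nontrivial component at $p_{e_1}$, and has at most $|\Sigma_*|^2$ nontrivial components. For functions $u(X)$ and $v(Y)$, put $\hat u_\ell(\varphi)=\ee_\mu\,u(\ell,\mu)\varphi(\mu)$, and define $\hat v_{\ell'}$ similarly. By the Cauchy--Schwarz inequality,
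\[
|\ee(u\,\omega T\,v)|^2\le \ee\bigl(\omega|\hat u_\ell(\varphi_{\ell,\ell'})|^2\bigr)\;\ee\bigl(\omega|\hat v_{\ell'}(\varphi'_{\ell,\ell'})|^2\bigr).
\]
Now fix $\ell$ and a character $\varphi$. If $\omega=1$ and $\varphi_{\ell,\ell'}=\varphi$, then the column line of $e_1$ passes through a point where $\varphi$ is nontrivial. So this event has probability at most $|\Sigma_*|^2/q$. By Parseval's identity, the first factor above is $O(1/q)\,\ee|u|^2$. The second factor is similar. Thus $\|\omega T\|_{\bar{op}}=O(1/q)$.

Next suppose that $\chi_e$ is trivial for all $e\ne e_0$. Since $\|\omega T-T\|_{\bar1}=O(1/q)$, it suffices to consider $T$. With $e_0=(\alpha,\beta)$, we have
\[
T=\sum_{p\in\Pi}a(p)f_p(X)f_p'(Y),\qquad f_p(X)=1_{\{p\in\ell_\alpha\}}\,\chi'(\mu(p)),
\]
where $\chi'$ is a character, and $f_p'$ has the same form in terms of $\ell'_\beta$ and $\mu'$. We claim that for any numbers $c_p$,
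\begin{equation}\label{bessel}
\ee\biggl|\sum_pc_p(f_p-\ee f_p)\biggr|^2\le\frac2{q-1}\sum_p|c_p|^2.
\end{equation}
If $\chi'$ is nontrivial, this holds because the $f_p$ are centered and orthogonal, with $\ee|f_p|^2=1/q$. If $\chi'$ is trivial, condition on the slope of $\ell_\alpha$. The left side becomes the squared Euclidean norm of the projection of $c$ on the space of mean zero functions that are constant on lines of this slope. These spaces are orthogonal for different slopes, and averaging over the $(q-1)/2$ slopes gives \eqref{bessel}. The same bound holds for $f'_p$.

Split each $f_p$ and $f'_p$ into its mean and its centered part. By \eqref{bessel}, the part of $T$ with both factors centered has $\bar{op}$ norm at most $2/(q-1)$. The means are at most $1/q$ in absolute value and there are $q^2$ points, so by \eqref{bessel} the two parts with one centered factor have $\bar F$ norm $O(q^{-1/2})$. The last part is constant.

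Altogether, $\nu=c+R+E$ for a constant $c$, with $R$ and $E$ as required. Taking means gives $c=1+O(q^{-1/2})$, and we absorb $c-1$ into $E$.
\end{proof}

If $\nu$ is admissible, let $\bar\nu$ be the law obtained by reversing all signs in the column marking. It is admissible, and $\xi(\bar\nu)=-\xi(\nu)$. Let $\nu_0$ be the admissible law for which $\Gamma$ is the set of all sites and $\Delta$ is the set of $g$ such that every $g_e$ has color $1$. Then $\xi(\nu_0)=0$ and $\bar\nu_0=\nu_0$.

Let $H$ be an $n\times n$ matrix, and fix contexts $U$ and $V$. Let $H_{UV}$ be the corresponding submatrix, which is a function of four pairs of layers. For admissible $\nu_1,\ldots,\nu_4$, take the mean of $H_{UV}^2$ under $\nu_1\otimes\cdots\otimes\nu_4$ and under $\bar\nu_1\otimes\cdots\otimes\bar\nu_4$. Average these two means, and then average over the $24$ orderings of the four laws. Call the result $\psi(\nu_1,\ldots,\nu_4)$. If fewer than four arguments are written, the missing ones are understood to be $\nu_0$. The next lemma says that $\psi$ behaves like the square of a seminorm of the total table.

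\begin{lmm}\label{paralmm}
Suppose that $H\in\mm_K$ with $K=C_1Nq^2$, and that $|H|\le1/q$ on $Q$. Let all laws below be admissible. If $\Lambda$ is a list of at most three laws, then
\begin{equation}\label{addineq}
\psi(\Lambda,\nu)\le2\psi(\Lambda)+2\psi(\nu)+o(1).
\end{equation}
If $\xi(\nu)-\xi(\nu')-\xi(\nu'')$ is public, then
\begin{equation}\label{triineq}
\psi(\nu)\le2\psi(\nu')+4\psi(\nu'')+o(1).
\end{equation}
\end{lmm}
\begin{proof}
The matrix $M=H_{UV}\circ H_{UV}$ has entries in $[0,1]$ and rank at most $K^2$. We first show that
\begin{equation}\label{third}
\langle M,(\nu_1-\nu_0)\otimes(\nu_2-\nu_0)\otimes(\nu_3-\nu_0)\otimes\nu_4\rangle=o(1),
\end{equation}
with the factors in any order. Apply Lemma~\ref{flatlmm} to each law and delete the parts $E$. Since all four factors are bounded in $\bar1$ norm, this changes the left side by $O(q^{-1/2})$. The remaining tensor product has $\bar{op}$ norm $O(q^{-3})$. By \eqref{duality}, its inner product with $M$ is $O(Kq^{-3})=O(1/q)$. This proves \eqref{third}.

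By (Q1), $\psi$ is $o(1)$ on any list whose tables add up to a public function. In particular this holds for $(\nu_0,\nu_0,\nu_0,\nu_0)$. Put $b(\nu,\nu')=\psi(\nu,\nu')-\psi(\nu)-\psi(\nu')$. Writing $\nu_s=\nu_0+(\nu_s-\nu_0)$ and using \eqref{third}, we get, for $j\le4$,
\begin{equation}\label{quadratic}
\psi(\nu_1,\ldots,\nu_j)=\sum_s\psi(\nu_s)+\sum_{s<t}b(\nu_s,\nu_t)+o(1).
\end{equation}
By construction, $b$ is symmetric, $b(\bar\nu,\bar\nu')=b(\nu,\nu')$ and $\psi(\bar\nu)=\psi(\nu)$. Applying \eqref{quadratic} to the lists $(\nu,\bar\nu)$ and $(\nu,\bar\nu,\nu',\bar\nu')$, whose tables add up to zero, gives
\[
2\psi(\nu)+b(\nu,\bar\nu)=o(1),\qquad b(\nu',\nu)+b(\nu',\bar\nu)=o(1).
\]
From these relations and \eqref{quadratic},
\[
\psi(\Lambda,\nu)+\psi(\Lambda,\bar\nu)=2\psi(\Lambda)+2\psi(\nu)+o(1).
\]
Since $\psi\ge0$, this proves \eqref{addineq}. If $\Lambda$ has at most two members, the same relations give $\psi(\Lambda)=\psi(\Lambda,\bar\nu,\nu)+o(1)$. So by \eqref{addineq},
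\[
\psi(\Lambda)\le2\psi(\Lambda,\bar\nu)+2\psi(\nu)+o(1).
\]
Using this twice, we get
\[
\psi(\nu)\le4\psi(\nu,\bar\nu',\bar\nu'')+4\psi(\nu'')+2\psi(\nu')+o(1).
\]
Under the hypothesis of \eqref{triineq}, the first term on the right is $o(1)$.
\end{proof}

We need two more elementary lemmas. The first says that rank is additive over diagonal blocks, in an approximate sense.
\begin{lmm}\label{blocklmm}
For any integers $K$ and $J$ and any $\tau'>0$, there is $\tau\in(0,\tau']$ with the following property. Let $H\in\mm_K$, and let $(\mr_i,\mc_i)$ be at most $J$ pairs, each consisting of a nonempty set of rows and a nonempty set of columns. Suppose that $|H|\le\tau$ on $\mr_i\times\mc_j$ whenever $i\ne j$. Then there are matrices $H_i$ on $\mr_i\times\mc_i$ that differ from $H$ by at most $\tau'$ in each entry and satisfy $\sum_i\rank(H_i)\le K$.
\end{lmm}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\tau\to0$. Factor each of them as in \eqref{factor}. Along a subsequence, the number of pairs is constant, and the sets $\{f_x:x\in\mr_i\}$ and $\{g_y:y\in\mc_i\}$ converge in the Hausdorff metric to compact sets $\mathcal A_i$ and $\mathcal B_i$. Then $\mathcal A_i\perp\mathcal B_j$ for $i\ne j$. Define $H_i$ by moving each $f_x$ and $g_y$ to a nearest point of $\mathcal A_i$ and $\mathcal B_i$. Far enough along the subsequence, this changes each entry by at most $\tau'$. The block diagonal matrix with blocks $H_i$ is a matrix of inner products in $\rr^K$, so $\sum_i\rank(H_i)\le K$. This is a contradiction.
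\end{proof}
The second is a known variance bound, going back to \citet{hoeffding48}; see also~\cite{mb07}.
\begin{lmm}\label{varlmm}
Let $\theta=(\theta_i)_{i\in I}$ be a finite family of independent random variables. Let $\Psi(\theta)=\ee_a\Psi_a(\theta)$ be a mixture of functions with values in $[0,1]$, where $\Psi_a$ depends only on the coordinates in a set $I_a$. If $\pp_a(i\in I_a)\le t$ for every $i$, then $\var(\Psi)\le t$.
\end{lmm}
\begin{proof}
Let $\Psi_a=\sum_{W\subseteq I}\Psi_{a,W}$ be the orthogonal Hoeffding decomposition, so that $\Psi_{a,W}=0$ unless $W\subseteq I_a$. By the Cauchy--Schwarz inequality,
\[
\var(\Psi)=\sum_{W\ne\emptyset}\|\ee_a\Psi_{a,W}\|_2^2\le\sum_{W\ne\emptyset}\pp_a(W\subseteq I_a)\,\ee_a\|\Psi_{a,W}\|_2^2\le t.\qedhere
\]
\end{proof}

We can now prove the main result of this section. It is essential that $k$ is chosen before $N$ and $q$.
\begin{thm}\label{quantthm}
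Take an integer $C_1\ge1$ and $\eta\in(0,1)$. Let $L=\lceil324C_1/\eta\rceil$, let $k=k(L,\eta/12)$ be as in Lemma~\ref{outerlmm}, and let $N=\lceil108|\Sigma|^2/\eta\rceil$. For every sufficiently large prime $q$ there is $\tau>0$ such that the following holds for every injective $F$. If $H\in\mm_K$ with $K=C_1Nq^2$, and $|H|\le\tau$ on $Q$, then $\|H\|_{\bar F}^2\le\eta$.
\end{thm}
\begin{proof}
Let $\tau$ be given by Lemma~\ref{blocklmm} with $J=3Nq^2$ and $\tau'=1/q$. The terms $O(\cdot)$ and $o(1)$ below depend only on $C_1$ and $\eta$.

\smallskip
\noindent{\it Step 1: Blocks of bounded rank.} A {\it coloring} $\theta$ consists of four maps $\theta_s:\Pi\to\zz_3$. A site $\iota=(p,c,j)$ is {\it free} for $\theta$ if $c=\theta_s(p)+2$ for all $s$. Fix such $\theta$ and $\iota$. Call the $s^{\textup{th}}$ layer of a row {\it plain} if its marking has color $\theta_s(p')$ at every point $p'$ of its lines. Call it {\it special with label} $\alpha\in\Sigma$ if
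\begin{itemize}
\item $p$ lies on $\ell_\alpha$ and on none of its other lines,
\item its marking has color $c$ and index $j$ at $p$, and
\item its marking has color $\theta_s(p')$ at every other point $p'$ of its lines.
\end{itemize}
Let $\mr(\theta,\iota)$ be the set of rows with one special layer and three plain layers. Tag each such row by its context and the label of its special layer. Define $\mc(\theta,\iota)$ in the same way for columns, with the color $\theta_s(p')+1$ in place of $\theta_s(p')$.

Let $\iota$ and $\iota'$ be free for $\theta$, and take $x\in\mr(\theta,\iota)$ and $y\in\mc(\theta,\iota')$, with labels $\alpha$ and $\beta$. At a point where a line of $X_s$ meets a line of $Y_s$, the row color is $\theta_s$ or $\theta_s+2$, and the column color is $\theta_s+1$ or $\theta_s+2$. The colors agree only if both layers are special and this point is the point of both $\iota$ and $\iota'$. In that case the two lines are $\ell_\alpha$ and $\ell'_\beta$, and the indices agree only if $\iota=\iota'$. Therefore
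\begin{equation}\label{blocktable}
\xi_{xy}=0\ \text{ if }\iota\ne\iota',\qquad \xi_{xy}\in\{0,\pm1_{\{(\alpha,\beta)\}}\}\ \text{ if }\iota=\iota'.
\end{equation}
By (Q1) and Lemma~\ref{blocklmm}, there are matrices $H_{\theta,\iota}$ on $\mr(\theta,\iota)\times\mc(\theta,\iota)$, within $1/q$ of $H$ in each entry, whose ranks add up to at most $K$ for each $\theta$.

Now choose $(\theta,\iota)$ uniformly among the pairs in which $\iota$ is free for $\theta$. There are $3Nq^2$ sites, and each is free for a fraction $3^{-4}$ of the colorings. So $\iota$ is uniform, and
\[
\ee\rank(H_{\theta,\iota})\le\frac{K}{3^{-4}\cdot3Nq^2}=27C_1.
\]
Thus the rank exceeds $L$ with probability at most $\eta/12$.

\smallskip
\noindent{\it Step 2: Quiet pairs of labels.} By \eqref{blocktable}, (Q1) and (Q2), we have $|H_{\theta,\iota}|\le2/q$ wherever the tags conflict. Define active pairs for $H_{\theta,\iota}$ as in Lemma~\ref{outerlmm}, with $t=2/q$. By that lemma and Step 1, if $(U,V)$ is uniform and independent of $(\theta,\iota)$, there are active twins with probability at most $\eta/6$. Call $(U,V)$ {\it good} if the conditional probability of this event is at most $1/3$. By Markov's inequality, at most a fraction $\eta/2$ of the pairs are not good. So it suffices to prove that $\|H_{UV}\|_{\bar F}^2\le\eta/2$ for every good $(U,V)$. Fix such a pair.

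Call $e\in\Sigma^2$ {\it quiet} if it is inactive with probability at least $1/3$. Two pairs that are not quiet are simultaneously active with probability greater than $1/3$, and so they are not twins. Hence there is a public function $\xi_0$ with values $\pm1$ that equals $\alpha_0\beta_0$ at every $(\alpha,\beta)$ that is not quiet. In other words,
\begin{equation}\label{zeta}
\alpha_0\beta_0=\xi_0(\alpha,\beta)+2\zeta(\alpha,\beta),
\end{equation}
where $\zeta$ takes values in $\{0,\pm1\}$ and is supported on quiet pairs.

\smallskip
\noindent{\it Step 3: If $e$ is quiet, there is an admissible law $\nu$ with $\xi(\nu)=1_{\{e\}}$ and $\psi(\nu)=o(1)$.} Let $e=(\alpha,\beta)$. Given $\theta$ and $\iota=(p,c,j)$, draw an entry of $H_{UV}$ as follows. Choose $s\in\{1,2,3,4\}$ uniformly. Choose the lines of the four pairs of layers independently and uniformly, subject to general position in each pair and to $p_e=p$ in pair $s$. Then choose the markings uniformly, subject to both layers of pair $s$ being special and all other layers being plain. Let $\Psi(\theta,\iota)$ be the mean of $H^2$ at this entry.

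The entry lies in $\mr(\theta,\iota)\times\mc(\theta,\iota)$ and has labels $\alpha$ and $\beta$. So $\Psi=O(1/q)$ whenever $e$ is inactive, which happens with probability at least $1/3$.

Given $\iota$, the colors $\theta_{s'}(p')$ with $p'\ne p$ are independent and uniform. Once $s$ and the lines have been chosen, only the colors on these lines matter. A fixed point $p'\ne p$ lies on one of the lines with probability $O(1/q)$. So Lemma~\ref{varlmm} gives $\var(\Psi\mid\iota)=O(1/q)$. By Chebyshev's inequality, $\Psi$ is within $q^{-1/4}$ of $\ee(\Psi\mid\iota)$ with probability $1-o(1)$. It follows that for large $q$, the set
\[
\Gamma:=\{\iota:\ee(\Psi\mid\iota)\le2q^{-1/4}\}
\]
has density at least $1/4$.

Let $\nu$ be the admissible law with this $\Gamma$, with $e_0=e$, and with $\Delta$ the set of $g$ such that $g_e=(+1,0,0)$ and all other $g_{e'}$ have color $1$. Then $\xi(\nu)=1_{\{e\}}$. Consider the random entry above, conditioned on $\iota\in\Gamma$ and averaged over $\theta$. Given the lines, the marks at different points other than $p$ are independent. They are uniform, except that where a row line meets a column line of the same pair, the column color is the row color plus one. Therefore pair $s$ has law $(\nu+\bar\nu)/2$. The other three pairs can be coupled with independent samples from $\nu_0$ so that they agree unless one of their lines contains $p$, which has probability $O(1/q)$. Thus
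\[
\psi(\nu)=\ee(\Psi\mid\iota\in\Gamma)+O(1/q)=o(1).
\]

\smallskip
\noindent{\it Step 4: Typical entries.} Since $\psi(\bar\nu)=\psi(\nu)$, Step 3 also covers the tables $-1_{\{e\}}$ with $e$ quiet. Every function from $\Sigma^2$ into $\{0,\pm1\}$ is the table of an admissible law. Start from $\nu_0$, and build $\zeta$ by adding its nonzero values one at a time, applying \eqref{triineq} at each of the at most $|\Sigma|^2$ steps. This gives an admissible law $\nu'$ with $\xi(\nu')=\zeta$ and $\psi(\nu')=o(1)$. By \eqref{zeta} and \eqref{triineq} with $\nu''=\nu'$, we get $\psi(\nu)=o(1)$ for every admissible $\nu$ whose table is $\alpha_0\beta_0$. The same holds for the table $-\alpha_0\beta_0$ by symmetry, and for the zero table by (Q1). By \eqref{addineq}, $\psi$ is $o(1)$ on any list of four laws with these tables.

Now take a uniformly random entry of $H_{UV}$. Let $\mathcal E$ be the event that all four pairs of layers are in general position and have $z_e=0$ for every $e\in\Sigma^2$. Given $\mathcal E$ and the four vectors $g$, the pairs are independent and have admissible laws with tables $0$ or $\pm\alpha_0\beta_0$. The conditional law of the four vectors is invariant under permuting them and under reversing all signs. So $\ee(H_{UV}^2\mid\mathcal E)$ is an average of values of $\psi$ that are all $o(1)$. By \eqref{zprob},
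\[
\|H_{UV}\|_{\bar F}^2\le\pp(\mathcal E^c)+o(1)\le\frac{4|\Sigma|^2}{3N}+o(1)\le\frac{\eta}{81}+o(1).
\]
This is at most $\eta/2$ when $q$ is large.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{mainproof}
The following lemma lets us pass from $Q$ to a sparse pattern, and from uniform errors to mean square errors.
\begin{lmm}\label{sparselmm}
For any integers $K,J\ge1$ and any $\tau,\eta\in(0,1)$, there are $D,\delta>0$ with the following property. Let $Q$ be an $n\times n$ pattern, given as a union of nonempty rectangles $S_i\times T_i$, such that each row lies in at most $J$ of the $S_i$ and each column lies in at most $J$ of the $T_i$. Then one can compute in polynomial time a pattern $P\subseteq Q$ with $|P|\le Dn$, such that any $H\in\mm_K$ with $\|H\circ P\|_F^2\le\delta^2|P|$ satisfies $|H|\le\tau$ on $Q$ outside a set of at most $\eta n$ rows and columns in total.
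\end{lmm}
\begin{proof}
Partition $[-1,1]^K$ into $M=M(K,\tau)$ cubes of side at most $\tau/(4K)$, and let $\lambda=\eta/(4JM)$. There is $d=d(\lambda)$ such that for every size, one can construct in polynomial time a $d$-regular multigraph whose nontrivial eigenvalues are at most $\lambda d/4$ in absolute value. (Add loops to bounded degree expanders and take powers; see~\cite{hlw06} and \cite[Section 2]{dinur07}.)

For each $i$, take such a graph on $n_i=\max\{|S_i|,|T_i|\}$ vertices. Map its vertex set onto $S_i$ and onto $T_i$, with fibers as equal as possible. Each directed edge then gives an entry of $S_i\times T_i$. Let $P$ be the set of all entries obtained in this way. Then $|P|\le d\sum_in_i\le Dn$, where $D=2dJ$.

Subsets $S\subseteq S_i$ and $T\subseteq T_i$ of density at least $\lambda$ have preimages of density at least $\lambda/2$. By the expander mixing lemma, at least $dn_i\lambda^2/8$ directed edges join these preimages. One of the two maps is a bijection, so each entry arises from at most $d$ edges. Therefore
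\begin{equation}\label{mixing}
|P\cap(S\times T)|\ge n_i\lambda^2/8.
\end{equation}

Now take $H$ as in the statement, and factor it as in \eqref{factor}. Divide the rows into $M$ classes according to the cube containing $f_x$, and similarly for the columns. On a product of two classes, $H$ varies by at most $\tau/2$. Discard a row if it lies in some $S_i$ in which its class has density less than $\lambda$, and do the same for columns. This discards at most $2M\lambda Jn=\eta n/2$ rows and columns.

Call $i$ {\it bad} if $|H|>\tau$ at some remaining entry of $S_i\times T_i$. By \eqref{mixing}, applied to the classes of that entry, a bad rectangle contains at least $n_i\lambda^2/8$ entries of $P$ at which $|H|>\tau/2$. Each entry lies in at most $J$ rectangles, so
\[
\frac{\lambda^2\tau^2}{32}\sum_{i\text{ bad}}n_i\le J\|H\circ P\|_F^2\le J\delta^2Dn.
\]
Choose $\delta$ so small that this forces $\sum_{i\text{ bad}}n_i\le\eta n/4$. The proof is completed by discarding all rows and columns of the bad rectangles.
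\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $C_1=192C$ and $\eta=\ve^2/8$, and take $k$ and $N$ from Theorem~\ref{quantthm}. Put $r_q=12(N+1)q^2$. If $r$ is large, Bertrand's postulate gives a prime $q$, large enough for Theorem~\ref{quantthm}, with $r_q\le r\le4r_q$. Then
\[
2Cr\le C_1Nq^2=:K.
\]
Let $\tau$ be as in Theorem~\ref{quantthm}, and let $Q$ and $A_w$ be as in Section~\ref{conssec}.

The pattern $Q$ is a union of rectangles of two kinds. For (Q1), fix eight layers that give a public table, and let $U$ and $V$ be arbitrary. For (Q2), fix eight layers that give a table $\pm1_{\{(\alpha,\beta)\}}$, two positions $i,j$ and a literal $v$, and require that $\alpha_iU_i=v$ and $\beta_jV_j=-v$. The number of these rectangles that contain a given row or column is bounded in terms of $k$, $N$ and $q$. Let $P$, $D$ and $\delta$ be given by Lemma~\ref{sparselmm}.

Let $Z$ be the sum of the four variables $z_*$ of an entry. The table of the entry vanishes if $Z=0$ and all the $z_e$ vanish. So by \eqref{zprob},
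\[
\frac{|Q|}{n^2}\ge\Bigl(\frac23\Bigr)^4+12\Bigl(\frac16\Bigr)^2\Bigl(\frac23\Bigr)^2-\frac{4|\Sigma|^2}{3N}\ge\frac{28}{81}-\frac1{81}=\frac13.
\]

The entries of $A_w$ lie in $\frac18\zz\cap[-1,1]$. To bound its rank, define the following functions of a row, where $\alpha=\sigma_w(U)$. For each layer, each point $p$ and each color $c$, take $\alpha_0$ times the sign of $\mu(p)$ if $p\in\ell_*$ and $\mu(p)$ has color $c$, and zero otherwise. For each layer and each site $(p,c,j)$, take the sign of $\mu(p)$ if $p\in\ell_\alpha$ and $\mu(p)$ has color $c$ and index $j$, and zero otherwise. This gives a vector of $r_q$ functions. By \eqref{awdef}, $8A_w$ is the inner product of this vector with its analog for columns. Thus $A_w\in\mm_r$.

(This also proves the remark about coherence. Scale the $r_q$ functions to have unit $L^2$ norm. Their squares then add up to $r_q$ on every row. The only nonzero correlations are between the function for $(p,c)$ and the $N$ functions for $(p,c,j)$ in the same layer, and these are at most $1/(q\sqrt N)$ in absolute value. So the Gram matrix is at least $1-1/q$ times the identity, and likewise for columns. Hence the rank is exactly $r_q$, and all leverage scores are at most $2r_q/n$.)

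To prove (a), take $A,B\in\mm_{Cr}$ with $\|(A-B)\circ P\|_F^2\le\delta^2|P|$, and let $H=(A-B)/2\in\mm_K$. By Lemma~\ref{sparselmm}, after setting at most $\eta n$ rows and columns to zero, we get a matrix to which Theorem~\ref{quantthm} applies. So $\|H\|_{\bar F}^2\le2\eta$, and therefore $\|A-B\|_{\bar F}^2\le8\eta=\ve^2$.

To prove (b), note that $\pub(\sigma_w(U))$ and $\pub(\sigma_w(V))$ can be read from $h_{F(w)}$. This gives the entries of type (Q1). The labels $\sigma_w(U)$ and $\sigma_w(V)$ come from one assignment and so produce no conflict. Hence the entries of type (Q2) are zero.

For (c) and (d), write $A_w=A_w'+A_w''$, where
\[
A'_w(x,y)=\frac18\,h_w(U_0)\,h_w(V_0)\,Z.
\]
By \eqref{zprob} and the independence of the four pairs of layers,
\[
\|A_w'\|_{\bar F}^2=\frac1{48},\qquad\|A_w''\|_{\bar F}^2=\frac1{48N},\qquad\|A_w''\|_{\bar1}\le\frac1{6N}\le\frac\ve4.
\]
If $w\ne w'$, then by Lemma~\ref{codelmm},
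\[
\|A'_w-A'_{w'}\|_{\bar F}^2=\frac{2-2(\ee\, h_wh_{w'})^2}{48}\ge\frac1{32}.
\]
Since $N\ge100$, part (d) follows by the triangle inequality.

Finally, let $B$ be an $\ve$-nontrivial estimate of $A_w$. Truncating its entries to $[-1,1]$ does not increase the error, so we may assume that $\|B\|_\infty\le1$. Expanding the square gives $\langle B,A_w\rangle\ge\ve/2$, and hence $\langle B,A'_w\rangle\ge\ve/4=\gamma$. For secret variables $u$ and $v$, compute
\[
g(u,v):=\ee(BZ/8\mid U_0=u,\,V_0=v)\in[-1,1].
\]
Then $\ee_{u,v}\,g(u,v)h_w(u)h_w(v)\ge\gamma$. So for some $v$, one of the two functions $\pm g(\cdot,v)$ has correlation at least $\gamma$ with $h_w$. Applying Lemma~\ref{codelmm} to all these functions gives a list that contains $w$. This proves (c).
\end{proof}

\section{Proofs of Theorems \ref{algthm} and \ref{critthm}}\label{corproof}
\begin{proof}[Proof of Theorem \ref{algthm}]
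Suppose that such an algorithm exists. Given a Boolean formula $\varphi$ in $m$ variables, let $F(w)$ be the string of $m+1$ zeros if $w$ satisfies $\varphi$, and let $F(w)=(1,w)$ otherwise. Suppose that $\varphi$ has exactly one satisfying assignment $w$. Then $F$ is injective and $F(w)$ is known. By parts (a), (b) and (d) of Theorem~\ref{mainthm}, we can compute a valid input $(P,A_w\circ P)$ for the algorithm, or $(Q,A_w\circ Q)$ in the dense case. By (c), with probability at least $1/2$ its output yields a list containing $w$.

For a general $\varphi$, run this procedure with a polynomial time limit, and accept only if it finds a satisfying assignment. Unsatisfiable formulas are never accepted, and uniquely satisfiable formulas are accepted with probability at least $1/2$. By the theorem of \citet{vv86}, the existence of such a procedure implies that $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

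\begin{proof}[Proof of Theorem \ref{critthm}]
Given a formula $\varphi$, let $F(w,b)=(w,\,b\wedge\neg\varphi(w))$, where $b$ is an extra bit. If $\varphi$ is unsatisfiable, then $F$ is injective. So $P$ is $(Cr,\ve,\delta)$-stable by (a), and $Q$ is $(Cr,\ve)$-determining. If $w$ satisfies $\varphi$, then $F(w,0)=F(w,1)$. By (b) and (d), the matrices $A_{(w,0)}$ and $A_{(w,1)}$ agree on $Q$, and hence on $P$, and are at distance at least $1/8$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{owfcor}]
Let $F_m$ be a circuit for the one-way function on $m$ bits. Let $P_m$ be its pattern, and let $A_m=A_w$ for a uniformly random $w$. By (b) and (c), an algorithm that finds an $\ve$-nontrivial estimate of $A_m$ can be used to compute $w$ from $F_m(w)$ with at least the same probability.
\end{proof}

\section{Proof of Proposition \ref{easyprop}}\label{easyproof}
Let $H=(A-B)/2$, so that $\|H\|_\infty\le1$, $\|H\|_{\max}\le\sqrt r$ and $H\circ P=0$. By adding two coordinates to a factorization, we can write $H(x,y)=\sqrt r\cos\theta_{xy}$, where $\theta_{xy}$ is the angle between unit vectors $f_x$ and $g_y$. Take $d=\lceil5r/\delta^2\rceil$ independent random hyperplanes through the origin, as in~\cite{gw95}, and let $\hat\theta_{xy}$ be $\pi$ times the fraction of them that separate $f_x$ from $g_y$. This has mean $\theta_{xy}$ and variance at most $\pi^2/(4d)$.

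Let $H'(x,y)$ be $\sqrt r\cos\hat\theta_{xy}$, truncated to $[-1,1]$. The matrix $H'$ has at most $2^d$ distinct rows, so $H'\in\mm_K$. Each entry of $H'-H$ has second moment at most $\pi^2r/(4d)\le\delta^2/2$. So for some choice of the hyperplanes,
\[
\frac{\|H'\circ P\|_F^2}{|P|}+\|H'-H\|_{\bar F}^2\le\delta^2.
\]
Stability, applied to $H'$ and the zero matrix, gives $\|H'\|_{\bar F}\le\ve$. Therefore $\|H\|_{\bar F}\le\ve+\delta$, as required.

\end{document}
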